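# Sharp constants for sums of independent noncommutative random variables in $L_p(\ell_1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junge and Parcet determined the norm of a sum of independent noncommutative random variables in $L_p(\ell_1)$, with operator space coefficients, up to a factor $O(p)$. Recent work of Jiao, Osękowski, Wu and Zuo improves this to $O(p/\log p)$. We compute the best constant $K_p$ exactly for $1<p\le 3$, and up to a bounded additive error for all larger $p$. For $2<p<3$ the extremal law is free Poisson, $K_p^p$ is the Catalan number of order $p$, and $K_p$ is strictly larger than the classical constant. For independent copies and integer $p$, the best constant in the underlying moment inequality is the Bell number.

## 1. Introduction

### Setting

We use the model of [JP]. Let
$$\mathcal A=\mathbb M_d\otimes \mathbb M_l,\qquad \mathcal M=\mathbb M_d\otimes \mathbb M_l^{\otimes n}.$$
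All traces $\tau$ are normalized, and $\|x\|_p=\tau(|x|^p)^{1/p}$. Let $\pi_k:\mathcal A\to\mathcal M$ fix $\mathbb M_d$ and send $\mathbb M_l$ to the $k$-th copy of $\mathbb M_l$. Let $E$ be the trace-preserving conditional expectation onto $\mathbb M_d$.

An *independent family* is a sequence of positive elements $a_k\in\pi_k(\mathcal A)$, not all zero. Using the diagonal of $\mathbb M_l$ gives classically independent random matrices. Throughout,
$$S=\sum_k a_k,\qquad m_k=Ea_k,\qquad M=\sum_k m_k,\qquad A=\|M\|_p,\qquad B=\Big(\sum_k\|a_k\|_p^p\Big)^{1/p}.$$
For $1<p<\infty$, let $K_p$ be the least constant such that
$$\|S\|_p\le K_p\max(A,B)\tag{1}$$
for all $d,l,n$ and all independent families.

The title theorem of Junge and Parcet, the noncommutative inequality $(\Sigma_p)$ [JP, Theorem 3.6], is the operator-space-valued form of (1). Theorem 4 below shows that, in factorized form, it has the same best constant $K_p$.

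Let $\Pi_\lambda$ be a Poisson variable of mean $\lambda$. Let $X_\lambda$ have the free Poisson (Marchenko–Pastur) law with mean and variance $\lambda$. For real $p$, put
$$\operatorname{Bell}(p)=\mathbb E\,\Pi_1^p,\qquad \operatorname{Cat}(p)=\mathbb EX_1^p=\frac{\Gamma(2p+1)}{\Gamma(p+1)\Gamma(p+2)}.$$
To a pair $A,B>0$ associate the unique $c,\lambda>0$ with
$$A=c\lambda,\qquad B^p=c^p\lambda.\tag{2}$$

### Previous results

**Scalar variables.** The best constant in (1) has order $p/\log p$, by Johnson, Schechtman and Zinn [JSZ]. Ibragimov and Sharakhmetov [IS] found its exact value; see also Schechtman [Sc]. For given $A,B$, the supremum of $\mathbb ES^p$ is $A^p+B^p$ when $1<p\le2$, and $c^p\,\mathbb E\Pi_\lambda^p$ when $p\ge2$. In particular, the best scalar constant for $p\ge2$ is $\operatorname{Bell}(p)^{1/p}$.

**Noncommutative variables.** Junge and Parcet proved $K_p=O(p)$ [JP, Lemma 2.3]. The Rosenthal inequalities of [JX], [JZ] and [MJCFT] also have linear growth. The best bound I know follows from the 2026 Burkholder inequality of Jiao, Osękowski, Wu and Zuo [JOWZ]. Inserted in the proof of [JP, Lemma 2.3], it gives $K_p\le Cp/\log p$ for $p\ge 2$, with an unspecified absolute constant $C$. Thus $K_p^p$ was known up to a factor exponential in $p$.

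**Related work.** Boedihardjo [Bo] found the maximal integer moments of sums of independent positive random matrices under operator norm constraints on each summand and its mean. Mixed-norm extensions of $(\Sigma_p)$ appear in [JP2]. The embedding that [JP] deduces from $(\Sigma_p)$ was improved to a complete isometry, by a different construction, in [JPa].

### Results

**Theorem 1.** Let $(a_k)$ be an independent family.

(a) If $1<p\le2$, then $\tau(S^p)\le A^p+B^p$.

(b) If $2\le p\le3$ and $c,\lambda$ are given by (2), then
$$\tau(S^p)\le c^p\,\mathbb EX_\lambda^p.\tag{3}$$
Moreover,
$$\tau(S^p)\le\tfrac12\operatorname{Cat}(p)\,(A^p+B^p).\tag{4}$$

(c) For every prescribed pair $A,B>0$, the bounds in (a) and (3) are attained in the limit. Consequently
$$K_p^p=2\quad(1<p\le2),\qquad K_p^p=\operatorname{Cat}(p)\quad(2\le p\le3).$$

(d) If $2<p<3$, then $\mathbb EX_\lambda^p>\mathbb E\Pi_\lambda^p$ for every $\lambda>0$. Hence the sharp scalar inequality fails for matrices throughout this range.

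For example, $\operatorname{Cat}(5/2)\approx3.104$, whereas $\operatorname{Bell}(5/2)\approx3.08$. Part (a) is elementary and is included for completeness.

**Theorem 2.** For every real $p\ge3$,
$$\operatorname{Bell}(p)\le K_p^p\le 60\,p^6\operatorname{Bell}(p).$$
In particular, as $p\to\infty$,
$$K_p=\operatorname{Bell}(p)^{1/p}+O(1),\qquad K_p\sim\frac{p}{e\log p}.$$

**Theorem 3.** Let $p\ge2$ be an integer, and let $a_k=\pi_k(a)$ be independent copies of a nonzero positive $a\in\mathcal A$. With $c,\lambda$ as in (2),
$$\tau(S^p)\le c^p\,\mathbb E\operatorname{Bin}(n,\lambda/n)^p\le\operatorname{Bell}(p)\max(A,B)^p.$$
The first inequality is an equality for scalar Bernoulli variables. The constant $\operatorname{Bell}(p)$ is the best one valid for all $n$.

For the vector-valued statement, let $F$ be an operator space. For positive $b_1,\dots,b_n\in\mathcal A$, write
$$\rho\big((b_k)\big)=\max\Big\{\Big\|\sum_kEb_k\Big\|_p,\ \Big(\sum_k\|b_k\|_p^p\Big)^{1/p}\Big\}.$$
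For $x=(x_k)_{k\le n}$ in $\mathcal A\otimes F$, define
$$\|x\|_J=\inf\ \rho\big((u_ku_k^*)\big)^{1/2}\ \max_k\|y_k\|\ \rho\big((v_k^*v_k)\big)^{1/2}.$$
The infimum runs over $r\ge1$ and all factorizations $x_k=u_ky_kv_k$ with
$$u_k\in \mathbb M_{1,r}(\mathcal A),\qquad y_k\in \mathbb M_r(\mathcal A)\otimes_{\min}F,\qquad v_k\in \mathbb M_{r,1}(\mathcal A).$$

This is the factorized form in which the intersection norm is used in [JP]. The proof of [JP, Proposition 3.2] realizes $J^n_{p,1}(\mathbb M_l;F)$ inside a Haagerup tensor product, and begins by producing such a factorization for each element in the open unit ball of $S_p^d(J^n_{p,1}(\mathbb M_l;F))$. The arbitrary factor $\mathbb M_d$ accounts for complete boundedness. Exact constants depend on the choice among equivalent norms, and ours refer to $\|\cdot\|_J$.

**Theorem 4 (sharp form of $(\Sigma_p)$).** For $1<p<\infty$ and every operator space $F$,
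$$\|x\|_J\le\Big\|\sum_k\delta_k\otimes\pi_k(x_k)\Big\|_{L_p(\mathcal M;\ell_1^n(F))}\le K_p\|x\|_J.$$
For each $F\ne0$, $K_p$ is the least constant valid for all $d,l,n$.

So the constant $O(p)$ of [JP], and the constant $O(p/\log p)$ obtainable from [JOWZ], are replaced by the optimal constant described in Theorems 1 and 2.

**What is not proved.** I expect that $K_p^p=\operatorname{Bell}(p)$ for all $p\ge3$, but Theorems 2 and 3 do not establish this. The results concern independent variables, whereas [JOWZ] also treats martingales.

## 2. Proof of Theorem 1

Independence enters only through the identity
$$\tau(xy)=\tau(E(x)y),\tag{5}$$
valid when $x$ is a function of $a_k$ and $y$ lies in the algebra generated by $\mathbb M_d,a_1,\dots,a_{k-1}$.

We use that $x\mapsto\tau f(x)$ is monotone on self-adjoint matrices when $f$ is increasing. We also use the determinant identity
$$\tau\log(T+a)-\tau\log T=\tau\log(1+a^{1/2}T^{-1}a^{1/2})\qquad(T>0,\ a\ge0).\tag{6}$$
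For a fixed family, the upper bounds are continuous in $p$. It therefore suffices to prove them for $1<p<2$ and $2<p<3$.

### 2.1. Part (a)

Let $\ell(x)=x-\log(1+x)$, which is nonnegative and increasing on $[0,\infty)$. For $Z,a\ge0$ and $R=(1+Z)^{-1}$, (6) gives
$$\tau\ell(Z+a)-\tau\ell(Z)=\tau(a(1-R))+\tau\ell(a^{1/2}Ra^{1/2}).$$
The last term lies between $0$ and $\tau\ell(a)$.

Take $Z_k=\sum_{j<k}a_j+\sum_{j>k}m_j$. By (5),
$$\tau\ell(Z_k+a_k)-\tau\ell(Z_k+m_k)\le\tau\ell(a_k).$$
Summing over $k$ gives $\tau\ell(S)\le\tau\ell(M)+\sum_k\tau\ell(a_k)$.

Apply this to $(sa_k)$ and integrate against $s^{-p-1}\,ds$. For $1<p<2$, the integral $\int_0^\infty\ell(sx)s^{-p-1}ds$ is a finite positive multiple of $x^p$. This proves (a).

### 2.2. A logarithmic inequality

Put
$$h(x)=\log(1+x)-x+\tfrac12x^2\ge 0\quad (x\ge0),\qquad \varphi(x)=x-1-\log x\quad (x>0).$$
For $2<p<3$, scaling shows that there is a constant $b_p>0$ with
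$$x^p=b_p\int_0^\infty h(sx)\,s^{-p-1}\,ds\qquad(x\ge0).\tag{7}$$

The next lemma is modeled on the asymptotic log-determinant formulas of random matrix theory, as in [HLN]. Its proof is a Lindeberg replacement.

**Lemma 5.** Let $G\in\mathbb M_d$ be positive definite, and let $q:[0,\infty)\to(0,1]$ be continuous. Then
$$\tau h(S)\le\tau\big(\varphi(G)+\tfrac12M^2\big)+\sum_k\tau\big(\varphi(q(a_k))+a_kq(a_k)G-a_k+\tfrac12a_k^2\big).$$

*Proof.* For $Q>0$ and $Y\ge0$, apply $\log x\le x-1$ to $Q^{1/2}(1+Y)Q^{1/2}$. Multiplicativity of the determinant gives
$$\tau\log(1+Y)\le\tau\varphi(Q)+\tau(QY).\tag{8}$$
Set
$$r_k=E(a_kq(a_k)),\qquad T_k=1+\sum_{j<k}a_j+\sum_{j>k}r_j.$$
Then $0\le r_k\le m_k$ and $T_k\ge1$. By (6), (8) with $Q=q(a_k)$, and (5),
$$\tau\log(T_k+a_k)-\tau\log T_k\le\tau\varphi(q(a_k))+\tau(r_kT_k^{-1}).$$
Also $0\le r_k^{1/2}T_k^{-1}r_k^{1/2}\le m_k$. Hence (6) and $\log(1+x)\ge x-x^2/2$ give
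$$\tau\log(T_k+r_k)-\tau\log T_k\ge\tau(r_kT_k^{-1})-\tfrac12\tau(m_k^2).$$
Subtract these inequalities and sum over $k$. Since $T_k+a_k=T_{k+1}+r_{k+1}$, the sum telescopes:
$$\tau\log(1+S)\le\tau\log\Big(1+\sum_kr_k\Big)+\sum_k\tau\varphi(q(a_k))+\tfrac12\sum_k\tau(m_k^2).$$
By (8), the first term on the right is at most $\tau\varphi(G)+\sum_k\tau(a_kq(a_k)G)$. Finally, (5) gives
$$\tau(S^2)=\tau(M^2)+\sum_k\tau(a_k^2)-\sum_k\tau(m_k^2).$$
Adding $-\tau(S)+\frac12\tau(S^2)$ cancels the terms $\tau(m_k^2)$ and proves the lemma. ∎

### 2.3. Part (b)

Fix $2<p<3$. For now, let $\lambda>0$ be arbitrary.

**Step 1: the choice of $G$ and $q$.** For $s\ge0$, define
$$g(s)=\mathbb E(1+sX_\lambda)^{-1},\qquad q(s)=(1+sg(s))^{-1}.$$
The Marchenko–Pastur equation for the Stieltjes transform [BS, Chapter 3] and the definition of $q$ read
$$\frac1{g(s)}=1+\lambda s\,q(s),\qquad\frac1{q(s)}=1+s\,g(s).\tag{9}$$
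The function $1-g$ is increasing and concave. Define
$$u(x)=\frac{\varphi(q(x))}{x}+\frac x2-(1-q(x)),\qquad v(y)=\frac{\varphi(g(y))}{\lambda y}+\frac{\lambda y}2-(1-g(y)),$$
with $u(0)=v(0)=0$, and set
$$H(x,y)=u(x)+v(y)+(1-q(x))(1-g(y)).$$
Expanding the product gives
$$xH(x,y)=\varphi(q(x))+xq(x)g(y)-x+\frac{x^2}2+x\Big(\frac{\varphi(g(y))}{\lambda y}+\frac{\lambda y}2\Big).\tag{10}$$

Let $D=M/\lambda$. Let $P_{k,x}$ and $P_y$ be the spectral projections of $a_k$ and $D$. The measure
$$\mu=\sum_{k,x,y}\tau(P_{k,x}P_y)\,\delta_{(x,y)}$$
is positive and finitely supported. It satisfies
$$\int f_1(x)f_2(y)\,d\mu=\sum_k\tau\big(f_1(a_k)f_2(D)\big),\qquad \int xf_2(y)\,d\mu=\lambda\,\tau(Df_2(D)).$$
In particular, the last term of (10) integrates to $\tau(\varphi(g(D))+M^2/2)$. So Lemma 5 with $G=g(D)$ says that $\tau h(S)\le\int xH(x,y)\,d\mu$. Applying this to $(sa_k)$, we get
$$\tau h(sS)\le\int sx\,H(sx,sy)\,d\mu(x,y)\qquad(s>0).\tag{11}$$

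**Step 2: integration in $s$.** Near zero, $q(x)=1-x+O(x^2)$ and $g(x)=1-\lambda x+O(x^2)$. Hence $u$ and $v$ are $O(x^2)$ there. By (9), $q(x)\ge(1+x)^{-1}$ and $g(x)\ge(1+\lambda x)^{-1}$, so $u$ and $v$ are $O(x)$ at infinity.

Since $2<p<3$, each of the three summands of $H$ contributes an absolutely convergent integral to
$$\mathcal H(x,y)=b_p\int_0^\infty H(sx,sy)\,s^{-p}\,ds.$$
By (7) and (11),
$$\tau(S^p)\le\int x\,\mathcal H(x,y)\,d\mu.\tag{12}$$
By scaling, there are real constants $\kappa_1,\kappa_2$ such that
$$\mathcal H(x,y)=\kappa_1x^{p-1}+\kappa_2y^{p-1}+x^{p-1}\eta(y/x),$$
where the last term is $0$ when $x=0$, and
$$\eta(w)=b_p\int_0^\infty(1-q(s))(1-g(sw))\,s^{-p}\,ds.$$
The function $\eta$ is increasing and concave, because $1-g$ is. Let $\delta\ge0$ be the slope of a supporting line at $1$. Then
$$\eta(w)\le\eta(1)+\delta(w-1)\le\eta(1)+\frac{\delta}{p-1}(w^{p-1}-1).$$
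Put $\beta=\kappa_1+\eta(1)-\delta/(p-1)$ and $\gamma=\kappa_2+\delta/(p-1)$. We have shown that
$$\mathcal H(x,y)\le\beta x^{p-1}+\gamma y^{p-1}\quad(x,y\ge0),\qquad\beta+\gamma=\mathcal H(1,1).\tag{13}$$
Substituting in (12) yields
$$\tau(S^p)\le\beta B^p+\gamma\lambda^{1-p}A^p.\tag{14}$$

**Step 3: the value of $\mathcal H(1,1)$.** Let
$$\Psi(s)=\varphi(g(s))+\lambda\varphi(q(s))+\lambda s\,q(s)g(s).$$
Then $\Psi(0)=0$. By (9),
$$\Psi'=g'\Big(1-\frac1g+\lambda sq\Big)+\lambda q'\Big(1-\frac1q+sg\Big)+\lambda qg=\frac{1-g}{s}=\mathbb E\frac{X_\lambda}{1+sX_\lambda}.$$
Thus $\Psi(s)=\mathbb E\log(1+sX_\lambda)$. Since $\mathbb EX_\lambda=\lambda$ and $\mathbb EX_\lambda^2=\lambda+\lambda^2$, formula (10) gives
$$\lambda sH(s,s)=\mathbb Eh(sX_\lambda).$$
By (7), it follows that
$$\lambda(\beta+\gamma)=\mathbb EX_\lambda^p.\tag{15}$$

**Step 4: conclusion.** Choose $\lambda$ as in (2). Then $B^p=\lambda^{1-p}A^p=c^p\lambda$, so (14) and (15) give (3).

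For (4), choose $\lambda=1$ instead. Then (9) forces $g=q$, so $\mathcal H$ is symmetric. Averaging (13) with its reflection replaces both $\beta$ and $\gamma$ by $(\beta+\gamma)/2=\operatorname{Cat}(p)/2$. Now (12) gives (4).

### 2.4. Part (c)

For $1<p\le2$, use scalar variables. Take $n$ constants equal to $A/n$, and one variable equal to $Bl^{1/p}$ with probability $1/l$ and to $0$ otherwise. As $n,l\to\infty$, the two parameters of this family tend to $A$ and $B$. Moreover, $\mathbb ES^p\ge(1-1/l)A^p+B^p$.

For $2\le p\le3$, take $a_k=c\,\xi_k\xi_k^*$, with the $\xi_k$ independent and uniform on $\{\pm d^{-1/2}\}^d$. This fits our model with $l=2^d$. We have
$$M=\frac{cn}d\,1,\qquad\sum_k\tau(a_k^p)=\frac{c^pn}d.$$
Let $d\to\infty$ with $n/d\to\lambda$. By the Marchenko–Pastur theorem [BS, Theorem 3.6], the distribution of $S$ under $\tau$ converges weakly to that of $cX_\lambda$. Hence $\liminf\tau(S^p)\ge c^p\,\mathbb EX_\lambda^p$.

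Taking $A=B=1$ in these examples, and using (a) and (4), gives the values of $K_p$.

### 2.5. Part (d)

Fix $s>0$. Put $R=(1+s\Pi_\lambda)^{-1}$ and $w=\mathbb ER$. The identity $\mathbb E[\Pi_\lambda f(\Pi_\lambda)]=\lambda\,\mathbb Ef(\Pi_\lambda+1)$ and the strict Jensen inequality give
$$1-w=\lambda\,\mathbb E\frac{sR}{1+sR}<\frac{\lambda sw}{1+sw}.$$
By (9), the outer expressions are equal when $w$ is replaced by $g(s)$. Since $z\mapsto z+\lambda sz/(1+sz)$ is increasing, $w>g(s)$. Therefore
$$\frac d{ds}\mathbb E\log(1+s\Pi_\lambda)=\frac{1-w}s<\frac{1-g(s)}s=\frac d{ds}\mathbb E\log(1+sX_\lambda).$$
The two laws have the same first two moments. Thus $\mathbb Eh(s\Pi_\lambda)<\mathbb Eh(sX_\lambda)$ for all $s>0$, and (7) proves (d). ∎

**Remark.** The proofs of (a) and (b) apply to bounded positive elements satisfying (5) in any von Neumann algebra with a normal faithful tracial state, with $\mathbb M_d$ replaced by a von Neumann subalgebra. One uses the Fuglede–Kadison determinant in (6) and (8). For $\mu$, one sums the joint spectral measures, at the vector $1\in L_2$, of left multiplication by $a_k$ and right multiplication by $D$. In particular, the bounds also hold for freely independent variables.

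## 3. Proof of Theorem 2

The lower bound follows from $n$ scalar Bernoulli variables of mean $1/n$, letting $n\to\infty$.

For the upper bound we use two published results.

- **Lieb's concavity theorem**, in the form of [Tr, Corollary 3.3]. For a fixed Hermitian matrix $Z$ and a random Hermitian matrix $Y$,
$$\mathbb E\,\tau\exp(Z+Y)\le\tau\exp(Z+\log\mathbb Ee^Y).\tag{16}$$
- **The martingale inequality of Ricard and Xu** [RX]. For $p\ge2$ and noncommutative martingale differences $z_j$,
$$\Big\|\sum_jz_j\Big\|_p^2\le(p-1)\sum_j\|z_j\|_p^2.\tag{17}$$

Fix $p\ge3$. Define $t>1$ and $\kappa>0$ by
$$t\log t=p,\qquad\kappa^p=t^pe^{t-1-p}.$$
Then $e<t<p$, and hence $\kappa\le t\le p$.

**Lemma 6.** We have $\operatorname{Bell}(p)\le\kappa^p\le6\sqrt p\,\operatorname{Bell}(p)$.

*Proof.* The first inequality follows from $x^p\le t^pe^{px/t-p}$ and $\mathbb Ee^{p\Pi_1/t}=e^{t-1}$.

For the second, let $f(x)=(p-x)\log x+x$. Then $\kappa^p=e^{f(t)-1}$ and $f'(t)=0$. For $x\ge t$,
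$$|f''(x)|=\frac p{x^2}+\frac1x\le\frac{1+\log t}t\le1.$$
Thus $j=\lceil t\rceil$ satisfies $f(j)\ge f(t)-\frac12$. Using $j!\le e\sqrt j\,(j/e)^j$, we obtain
$$\operatorname{Bell}(p)\ge\frac{j^p}{e\,j!}\ge e^{-2}j^{-1/2}e^{f(j)}\ge e^{-3/2}j^{-1/2}\kappa^p.$$
Finally, $j\le4p/3$ and $e^{3/2}\sqrt{4/3}<6$. ∎

The next lemma is a Chernoff bound with a matrix weight.

**Lemma 7.** Let $D$ be a fixed positive definite matrix. Let $b_k$ be independent random matrices with $0\le b_k\le D$ and $\sum_k\mathbb Eb_k\le D$. Then
$$\mathbb E\,\tau\Big(\sum_kb_k\Big)^p\le\kappa^p\,\tau(D^p).$$

*Proof.* The derivative of the matrix logarithm at $D$ is the positive linear map
$$\Phi(x)=\int_0^\infty(D+s)^{-1}x(D+s)^{-1}\,ds,$$
and $\Phi(D)=1$. Operator concavity of the logarithm gives
$$\log x\le\log D+\Phi(x)-1\qquad(x>0).$$
Apply this to $x=t^{-1}\sum_kb_k+\varepsilon1$, multiply by $p$, apply $\tau\exp$, and let $\varepsilon\to0$. With $\theta=p/t=\log t$, this yields
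$$\tau\Big(\sum_kb_k\Big)^p\le t^pe^{-p}\,\tau\exp\Big(p\log D+\theta\sum_k\Phi(b_k)\Big).\tag{18}$$
Since $0\le\Phi(b_k)\le1$, we have $e^{\theta\Phi(b_k)}\le1+(t-1)\Phi(b_k)$. Operator monotonicity of the logarithm then gives
$$\sum_k\log\mathbb Ee^{\theta\Phi(b_k)}\le(t-1)\,\Phi\Big(\sum_k\mathbb Eb_k\Big)\le(t-1)1.$$
Take expectations in (18) and apply (16) once for each $k$. The resulting bound is $t^pe^{-p}e^{t-1}\tau(D^p)$, as required. ∎

We now reduce a general independent family to Lemma 7. Assume $\max(A,B)=1$, and put $L=\lceil4p^5\rceil$.

In $\mathbb M_d\otimes\mathbb M_l^{\otimes nL}$, take copies $a_{k1},\dots,a_{kL}$ of each $a_k$. All copies share the factor $\mathbb M_d$, and each has its own factor $\mathbb M_l$. Define
$$S_j=\sum_ka_{kj},\qquad\bar S=\frac1L\sum_jS_j,\qquad D=\Big(\bar S^{\,p}+\sum_{k,j}a_{kj}^p+\varepsilon1\Big)^{1/p}.$$
Since $x^{1/p}$ is operator monotone, $\bar S\le D$ and $a_{kj}\le D$ for all $k,j$.

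Let $J_1,\dots,J_n$ be independent and uniform on $\{1,\dots,L\}$, and put $b_k=a_{kJ_k}$. These are classically independent random matrices, with $b_k\le D$ and $\sum_k\mathbb Eb_k=\bar S\le D$. For every value of $(J_k)$ we have $\tau(\sum_kb_k)^p=\tau(S^p)$. Lemma 7, with $\varepsilon\to0$, gives
$$\|S\|_p\le\kappa\big(\|\bar S\|_p^p+L\big)^{1/p}.\tag{19}$$

The elements $S_j-M$ are martingale differences, each of norm at most $2\|S\|_p$. By (17),
$$\|\bar S\|_p\le1+2\sqrt{p/L}\,\|S\|_p\le1+p^{-2}\|S\|_p.$$
Insert this in (19). The triangle inequality in $\ell_p^2$ and the bound $\kappa\le p$ give
$$\|S\|_p\le\kappa(1+L)^{1/p}+\frac1p\|S\|_p.$$
Hence, by Lemma 6,
$$\tau(S^p)\le\Big(1-\frac1p\Big)^{-p}(1+L)\,\kappa^p\le\frac{27}8\cdot5p^5\cdot6\sqrt p\,\operatorname{Bell}(p)\le60p^6\operatorname{Bell}(p).$$

Finally, $t\sim p/\log p$ and $\kappa\sim t/e$. Lemma 6 therefore gives $\operatorname{Bell}(p)^{1/p}\sim p/(e\log p)$. Since $(60p^6)^{1/p}=1+O(\log p/p)$, both asymptotic statements follow. ∎

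## 4. Proof of Theorem 3

The argument uses repeated Cauchy–Schwarz inequalities, in the spirit of Buchholz [Bu] and of the chessboard estimates of [FILS].

Rescale so that $c=1$, and put $\varepsilon=\lambda/n$. By (2),
$$\|Ea\|_p=\varepsilon,\qquad\tau(a^p)=\varepsilon.$$
Since $E$ is contractive, $\varepsilon\le1$. Adjoin further independent copies $a_k$ as needed.

For a word $w=(w_1,\dots,w_p)$ of labels, let $|w|$ be the number of distinct labels, and put $T(w)=\tau(a_{w_1}\cdots a_{w_p})$.

**Lemma 8.** For every word $w$, we have $|T(w)|\le\varepsilon^{|w|}$.

*Proof.* The value $T(w)$ depends only on which labels coincide. Hence
$$\omega=\max_w|T(w)|\,\varepsilon^{-|w|}$$
exists. Call a word *extremal* if it attains this maximum. The ratio equals $1$ for a constant word, where $T(w)=\tau(a^p)$. It also equals $1$ for a word with all labels distinct, where $T(w)=\tau((Ea)^p)$. It suffices to show that one of these two kinds of word is extremal.

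*Reflection preserves extremality.* Place the word on a circle of length $p$, with letter $i$ occupying $[i-1,i]$. Split each letter into two half-letters, each carrying $a_{w_i}^{1/2}$.

Let $I$ be a semicircle made of $p$ consecutive half-letters. Then $T(w)=\tau(XY)$, where $X$ and $Y$ are the ordered products over $I$ and its complement $I^c$. Let $C$ be the set of labels occurring in both semicircles. Let $E_C$ be the conditional expectation onto the algebra generated by $\mathbb M_d$ and the tensor factors indexed by $C$. The remaining labels of $X$ and $Y$ are disjoint, so
$$|T(w)|=|\tau(E_C(X)E_C(Y))|\le\|E_CX\|_2\,\|E_CY\|_2.$$

Obtain $X'$ from $X$ by replacing the labels outside $C$ with fresh labels. Then
$$\|E_CX\|_2^2=\tau(XX'^*)=T(w^I).$$
Here $w^I$ consists of $I$ and its mirror image, with the labels outside $C$ renamed in the mirror image. This is again a word of $p$ full letters: a letter cut by an endpoint of $I$ has its label in $C$, so its half in $I$ joins with its reflection.

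Define $w^{I^c}$ in the same way. We have
$$|T(w)|^2\le T(w^I)\,T(w^{I^c}),\qquad|w^I|+|w^{I^c}|=2|w|.$$
Therefore, if $w$ is extremal, both reflected words are extremal.

*Producing two equal neighbors.* Let $w$ be extremal. If its labels are distinct, we are done. Otherwise, after a rotation, $w_1=w_j$ for some $j\ne1$.

The semicircles $[0,p/2]$ and $[1-p/2,1]$ intersect in $[0,1]$. So one of them, say $I$, does not contain all of letter $j$. For this $I$, the label $w_1$ belongs to $C$, and letter $1$ lies at an end of $I$. Thus the extremal word $w^I$ has two adjacent letters with the same label.

*Extending the run.* Choose an extremal word with the longest possible cyclic run of equal labels. Say the run occupies $[0,r]$, where $r\ge2$. Suppose that $r<p$, and reflect the semicircle $I=[\frac12,\frac{p+1}2]$. The label of the run belongs to $C$, because the first letter is cut.

If $r\ge(p+1)/2$, then $w^I$ is constant. Otherwise $w^I$ has a run occupying $[1-r,r]$, of length $2r-1>r$. Both cases contradict the choice of $r$. Hence $r=p$ and $\omega=1$. ∎

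Expand $S^p$ and apply Lemma 8:
$$\tau(S^p)\le\sum_{w\in\{1,\dots,n\}^p}\varepsilon^{|w|}=\mathbb E\operatorname{Bin}(n,\varepsilon)^p\le\sum_{j=1}^p\sigma(p,j)\,\lambda^j.$$
Here $\sigma(p,j)$ counts the partitions of a $p$-element set into $j$ blocks. By (2),
$$\lambda^j=(A^p)^{\frac{j-1}{p-1}}(B^p)^{\frac{p-j}{p-1}}\le\max(A,B)^p.$$
Since $\sum_j\sigma(p,j)=\operatorname{Bell}(p)$, both inequalities of the theorem follow. Scalar Bernoulli variables give equality in the first. Taking their mean to be $1/n$ and letting $n\to\infty$ shows that $\operatorname{Bell}(p)$ is optimal. ∎

## 5. Proof of Theorem 4

For $z_k\in\mathcal M\otimes F$, we have the factorization formula
$$\Big\|\sum_k\delta_k\otimes z_k\Big\|_{L_p(\mathcal M;\ell_1^n(F))}=\inf\Big\|\sum_kU_kU_k^*\Big\|_p^{1/2}\max_k\|Y_k\|\,\Big\|\sum_kV_k^*V_k\Big\|_p^{1/2}.\tag{20}$$
The infimum is over all factorizations $z_k=U_kY_kV_k$, with rows $U_k$ and columns $V_k$ over $\mathcal M$, and $Y_k\in\mathbb M_r(\mathcal M)\otimes_{\min}F$.

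The inequality "$\le$" in (20) is [JP, Lemma 2.2]. For the converse, suppose the left side is less than $1$. By the definition of the vector-valued norm, $z_k=\alpha z_k'\beta$, where $\|\alpha\|_{2p},\|\beta\|_{2p}\le1$ and $(z_k')$ has norm less than $1$ in $\mathcal M\otimes_{\min}\ell_1^n(F)$.

The space $\ell_1^n(F)$ is completely isometric to the diagonal of $S_1^n(F)=R_n\otimes_hF\otimes_hC_n$ [Pi, Chapter 1]. The definition of the Haagerup norm therefore gives $z_k'=\xi_kY\zeta_k$, with
$$\sum_k\xi_k\xi_k^*\le1,\qquad\|Y\|\le1,\qquad\sum_k\zeta_k^*\zeta_k\le1.$$
After padding with zeros, take $U_k=\alpha\xi_k$ and $V_k=\zeta_k\beta$. This proves (20).

**Upper bound.** Given $x_k=u_ky_kv_k$, apply $\pi_k$ to the three factors. Now use (20), and apply (1) to the independent families $\pi_k(u_ku_k^*)$ and $\pi_k(v_k^*v_k)$.

**Lower bound.** Suppose $\pi_k(x_k)=U_kY_kV_k$. For fixed $k$, identify $\mathcal M$ with $\mathcal A\otimes\mathbb M_N$, where $N=l^{n-1}$ and $\pi_k(b)=b\otimes1$. Let $E_k=\mathrm{id}\otimes\tau$, and let $e_1,\dots,e_N$ be the standard basis of $\mathbb C^N$. Then
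$$x_k=\frac1N\sum_{i=1}^N(1\otimes e_i^*)\,U_kY_kV_k\,(1\otimes e_i)=u_ky_kv_k.$$
Here $u_k$ is the row with entries $N^{-1/2}(1\otimes e_i^*)U_k$, and $v_k$ is the column with entries $N^{-1/2}V_k(1\otimes e_i)$. The middle factor $y_k$ is the direct sum of $N$ copies of $Y_k$.

We have $\|y_k\|=\|Y_k\|$ and $u_ku_k^*=E_k(U_kU_k^*)$. Conditional expectations are contractive on $L_p$, and $\sum_k\tau(W_k^p)\le\tau(\sum_kW_k)^p$ for positive matrices $W_k$. Hence
$$\rho\big((u_ku_k^*)\big)\le\Big\|\sum_kU_kU_k^*\Big\|_p.$$
The same argument applies to the columns. Taking the infimum in (20) proves the lower bound.

**Optimality.** Choose $f\in F$ and $f^*\in F^*$ of norm one with $f^*(f)=1$. For positive $b_k\in\mathcal A$, put $x_k=b_k\otimes f$. The factorization $x_k=b_k^{1/2}(1\otimes f)b_k^{1/2}$ gives $\|x\|_J\le\rho((b_k))$.

Apply the complete contraction $f^*$ to any factorization of $(\pi_k(x_k))$ in (20), and sum over $k$. Hölder's inequality gives
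$$\Big\|\sum_k\pi_k(b_k)\Big\|_p\le\Big\|\sum_k\delta_k\otimes\pi_k(x_k)\Big\|_{L_p(\mathcal M;\ell_1^n(F))}.$$
So any constant valid in the upper bound of Theorem 4 is also valid in (1), and is therefore at least $K_p$. ∎
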